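\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\dd}{d_{\mathrm{dom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\title[An isometry theorem for the sum metric]{An isometry theorem for persistent homology of the sum metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given compact metric spaces $X$ and $X'$, we determine exactly how well Vietoris--Rips persistent homology tells them apart after both are multiplied by a finite metric space $Y$, where products carry the sum metric. The supremum over $Y$ and $n$ of the interleaving distance between $PH_n(X\times Y)$ and $PH_n(X'\times Y)$ equals a geometric distance: the least additive error with which each of $X,X'$ is a homotopy retract of the other through distance non-increasing maps. One fixed countable space $\Omega$ realizes this supremum for all pairs. This is an exact converse to stability. It implies that $PH_*(X\times\Omega)$ determines a finite metric space, or a closed Riemannian manifold, up to isometry. It also implies that the K\"unneth formula of Carlsson and Filippenko for $PH_0$ and $PH_1$ cannot be extended to all dimensions by enriching the invariants of the factors: an invariant of finite metric spaces from which the barcodes of products can be computed is a complete isometry invariant. For spaces with $N$ points, the homological dimension needed to recover the metric is of order $N$.
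\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Topological data analysis summarizes a metric space $X$ by the persistent homology $PH_*(X)$, over a field $\kappa$, of its Vietoris--Rips complexes $V(X,t)$. Here $t\in\Rp=[0,\infty)$, and the simplices of $V(X,t)$ are the finite subsets of diameter at most $t$. The summary is stable: the interleaving distance $d_I$ between $PH_n(X)$ and $PH_n(X')$ is at most twice the Gromov--Hausdorff distance $d_{GH}(X,X')$ \cite{CSO}. For compact spaces, $d_I$ is the bottleneck distance between persistence diagrams \cite{CSO,CSGO}. The summary also loses most of the metric, and no converse inequality holds.

Throughout, metric spaces are nonempty and $X\times Y$ carries the sum metric $d_X+d_Y$. For finite $X$ and $Y$, Carlsson and Filippenko \cite{CF} showed that the K\"unneth short exact sequence computes $PH_n(X\times Y)$ when $n=0,1$, and that it gives the wrong answer for Hamming cubes in higher dimensions. The maximum metric has a K\"unneth formula in every dimension \cite{GP}. For the sum metric and the other $\ell^p$ metrics there are approximate formulas \cite{CF,Mil}. This leaves open what one has to know about $X$ in order to compute the persistent homology of its products. We answer this question, along with its quantitative form, in terms of the following distance.

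\begin{dfn}\label{dfn:dom}
Let $s\ge0$. Two maps $f,f':X\to X'$, not assumed continuous, are {\bf $s$-contiguous} if
$$d(f(x),f'(x'))\le d(x,x')+s\quad\text{for all }x,x'\in X.$$
An {\bf $s$-map} is a map that is $s$-contiguous to itself. Two $s$-maps are {\bf $s$-homotopic} if they are joined by a finite sequence of $s$-maps in which consecutive terms are $s$-contiguous.

We say that $X$ is {\bf $\delta$-dominated} by $X'$ if there are $\delta$-maps $f:X\to X'$ and $g:X'\to X$ such that $gf$ is $2\delta$-homotopic to $\id_X$. The {\bf domination distance} $\dd(X,X')$ is the infimum of the $\delta\ge0$ for which each of $X,X'$ is $\delta$-dominated by the other.
\end{dfn}

This is a variant of a distance $d_I^F$ introduced by M\'emoli and Okutan \cite{MO} for finite filtered complexes. They require a single pair $(f,g)$ to serve in both directions, and they prove $d_I\le d_I^F\le 2d_{GH}$. We allow the two directions to use unrelated maps, so $\dd\le d_I^F$ on finite metric spaces. Our main result is that this smaller distance still bounds $d_I$, and that the bound becomes an equality once products are allowed.

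\begin{thm}[Isometry Theorem]\label{thm:main}
For compact metric spaces $X$ and $X'$,
\begin{equation}\label{eq:main}
\sup_{Y,\,n}\ d_I\big(PH_n(X\times Y),PH_n(X'\times Y)\big)=\dd(X,X'),
\end{equation}
where $Y$ ranges over finite metric spaces and $n\ge0$. Moreover, there is a countable metric space $\Omega$, independent of $X$, $X'$ and $\kappa$, such that
\begin{equation}\label{eq:omega}
\sup_{n\ge1}\ d_I\big(PH_n(X\times\Omega),PH_n(X'\times\Omega)\big)=\dd(X,X').
\end{equation}
\end{thm}

For finite spaces, $\dd$ equals $2d_{GH}$ whenever it is less than half of every nonzero distance in $X$ and $X'$ (Proposition~\ref{prp:local}). In that range, \eqref{eq:omega} computes the Gromov--Hausdorff distance exactly.

To describe when $\dd$ vanishes, let $\Lip(X)$ be the space of $1$-Lipschitz self-maps of a compact metric space $X$ with the uniform metric. Let $\Lip_0(X)$ be the connected component of the identity. Call $X$ \emph{minimal} if every element of $\Lip_0(X)$ preserves distances. A \emph{core} of $X$ is a minimal subspace that is the image of a retraction belonging to $\Lip_0(X)$.

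\begin{thm}[Rigidity]\label{thm:rigid}
Every compact metric space has a core, unique up to isometry. For compact $X$ and $X'$ the following are equivalent.
\begin{enumerate}
\item $X\times Y$ and $X'\times Y$ have the same persistence diagrams for every finite $Y$.
\item $d_I(PH_n(X\times\Omega),PH_n(X'\times\Omega))=0$ for every $n\ge1$.
\item The cores of $X$ and $X'$ are isometric.
\end{enumerate}
Finite metric spaces are their own cores. So are closed manifolds, with any metric that induces their topology.
\end{thm}

Thus $X\mapsto PH_*(X\times\Omega)$ is a stable and complete invariant of finite metric spaces and of closed Riemannian manifolds. For the K\"unneth problem we obtain the following.

\begin{cor}\label{cor:nokunneth}
Let $\mathcal I$ be an invariant of finite metric spaces such that $PH_*(X\times Y)$ is determined by $\mathcal I(X)$ and $\mathcal I(Y)$. Then $\mathcal I(X)=\mathcal I(X')$ only if $X$ and $X'$ are isometric.\hfill$\square$
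\end{cor}

\begin{rmk}
The implication $(1)\Rightarrow(3)$ also holds for the $\ell^p$ product metric with $1\le p<\infty$, even if $Y$ ranges only over vertex sets of Euclidean simplices; see Proposition~\ref{prp:lp}. By \cite{GP} it fails for $p=\infty$.
\end{rmk}

High dimensions are essential in these results. Let $n(N)\ge 0$ be the least integer such that any two non-isometric metric spaces with at most $N$ points are distinguished by $PH_n(-\times Y)$ for some finite $Y$ and some $n\le n(N)$.

\begin{thm}\label{thm:dim}
There is an absolute constant $c>0$ such that $cN-1\le n(N)\le 3N-2$ for every $N$ and every field $\kappa$.
\end{thm}

Earlier inverse theorems for persistence use a family of filtrations on the space itself. Oudot and Solomon \cite{OS} recover generic metric graphs from the diagrams of all distance functions. Solomon, Wagner and Bendich \cite{SWB} control the distortion of a given bijection of point clouds by the diagrams of corresponding small subsets. Theorem~\ref{thm:main} uses one Vietoris--Rips filtration, applies to all compact spaces, and assumes no map or labeling between them.

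The paper is organized as follows. In Section~\ref{sec:modules} we show that two finite sums of bounded bars which are $\delta$-retracts of each other are $\delta$-interleaved. This gives the upper bound in \eqref{eq:main}. The argument adapts Bjerkevik's proof of algebraic stability \cite{Bj}.

Section~\ref{sec:weighted} contains the main construction. If the distances in $Y$ are large and nearly equal, then at the right scale a simplex of $Z\times Y$ is a multivalued partial map from $Y$ to $Z$, subject to distance bounds that we may prescribe freely. Complexes of this kind are the $\mathrm{Hom}_+$ complexes of Babson and Kozlov \cite{BK}, and we use their filtration by the domain of the partial map. We design $Y$ so that one homology group has as a basis the classes of maps $A\to Z$ that solve none of a given list of extension problems (Theorem~\ref{thm:coker}). Recognizing an object from the maps into it is an idea that goes back to Lov\'asz \cite{Lo} and, for cokernels of Hom functors, to Auslander \cite{Au}. Dochtermann \cite{Do} proved that a given graph map is a $\times$-homotopy equivalence exactly when it induces equivalences on all Hom complexes.

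In Section~\ref{sec:metric} we choose the extension problems to express that the identity of $X$ factors through $X'$, and we deduce Theorems~\ref{thm:main} and~\ref{thm:rigid}. The section ends with the examples that prove Theorem~\ref{thm:dim}. The spaces $Y$ that we build have size exponential in $|X|$, so our results describe information content and are not efficient algorithms. We do not know whether products of two-point spaces would suffice in \eqref{eq:main}.

\begin{ex}
Let $X$ and $X'$ be the three-point spaces with side lengths $(1,1,1)$ and $(1,1,2)$. The identity $X'\to X$ induces a homotopy equivalence of Vietoris--Rips complexes at every scale. So no homotopy invariant of the filtration separates $X$ from $X'$. In both spaces the identity is $1$-contiguous to a constant map, which gives $\dd(X,X')\le\frac12$. Proposition~\ref{prp:local} gives the reverse inequality. Hence the barcodes of $X\times\Omega$ and $X'\times\Omega$ are at distance exactly $\frac12$.\hfill$\square$
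\end{ex}

\section{$\kappa[\Rp]$-modules}\label{sec:modules}

As in \cite{CF}, we regard a persistence vector space as an $\Rp$-graded module $\cM$ over the ring $\kappa[\Rp]$ of polynomials in $T$ with exponents in $\Rp$. Its part of degree $t$ is written $\cM^{(t)}$. The result of this section is Proposition~\ref{prp:retract}.

\subsection{Bars and interleavings}

For $0\le a<b<\infty$, the bar $(a,b)$ is the module with one generator of degree $a$ and the relation that $T^{b-a}$ kills it. The reduced persistent homology of a finite metric space is a finite direct sum of such bars; see \cite[Section~2.2]{CF}. Unreduced homology has one more summand, a copy of $\kappa[\Rp]$ in dimension $0$.

\begin{dfn}
A module $\cM$ is a {\bf $\delta$-retract} of $\cN$ if there are homomorphisms $F:\cM\to\cN$ and $G:\cN\to\cM$, each raising degrees by $\delta$, with $GF=T^{2\delta}$. If they can be chosen so that also $FG=T^{2\delta}$, the modules are {\bf $\delta$-interleaved}. The infimum of the $\delta$ for which this holds is $d_I(\cM,\cN)$.
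\end{dfn}

Call a bar $(a,b)$ \emph{long} if $b-a>2\delta$. Call two bars \emph{close} if their left endpoints differ by at most $\delta$ and so do their right endpoints. Close bars are $\delta$-interleaved, and a bar that is not long is $\delta$-interleaved with $0$. Direct sums of $\delta$-interleavings are $\delta$-interleavings.

\subsection{Retracts}

\begin{prp}\label{prp:retract}
Let $\cM=\bigoplus_i(a_i,b_i)$ and $\cN=\bigoplus_j(c_j,d_j)$ be finite direct sums of bars. If each is a $\delta$-retract of the other, then they are $\delta$-interleaved.
\end{prp}

\begin{proof}
Let $v_i$ and $w_j$ be the generators, and let $F,G$ exhibit $\cM$ as a $\delta$-retract of $\cN$. Write
$$F(v_i)=\sum_jF_{ji}T^{a_i+\delta-c_j}w_j,\qquad G(w_j)=\sum_kG_{kj}T^{c_j+\delta-a_k}v_k,$$
where a scalar is set to zero if the monomial it multiplies is undefined or zero. Degrees and the relations on the generators give
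\begin{equation}\label{eq:FG}
\begin{aligned}
F_{ji}\ne0&\ \Longrightarrow\ c_j\le a_i+\delta\text{ and } d_j\le b_i+\delta,\\
G_{kj}\ne0&\ \Longrightarrow\ a_k\le c_j+\delta\text{ and } b_k\le d_j+\delta.
\end{aligned}
\end{equation}
Let $S$ be a set of long bars of $\cM$, and let $J$ be the set of bars of $\cN$ that are close to some bar in $S$. We show that $|J|\ge|S|$. Take $i,k\in S$ with $a_i+b_i\le a_k+b_k$.

First, $a_i+2\delta<b_k$. Otherwise $b_k\le a_i+2\delta<b_i$ and $a_k<b_k-2\delta\le a_i$, contrary to the choice of $i,k$. If $a_k\le a_i+2\delta$, it follows that $T^{a_i+2\delta-a_k}v_k\ne0$. Comparing coefficients in $GF(v_i)=T^{2\delta}v_i$ then gives
\begin{equation}\label{eq:kron}
\sum_jG_{kj}F_{ji}=\begin{cases}1,&k=i,\\0,&k\ne i.\end{cases}
\end{equation}
If $a_k>a_i+2\delta$, then $k\neq i$ and every term vanishes by \eqref{eq:FG}, so \eqref{eq:kron} still holds.

Second, only $j\in J$ contribute to \eqref{eq:kron}. Suppose that $G_{kj}F_{ji}\ne0$. By \eqref{eq:FG}, if $j$ is not close to $i$ then $c_j+d_j<a_i+b_i$, and if $j$ is not close to $k$ then $c_j+d_j>a_k+b_k$. These cannot both hold.

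Order $S$ by the value of $a_i+b_i$. We have shown that the matrix $(\sum_{j\in J}G_{kj}F_{ji})_{k,i\in S}$ is triangular with ones on the diagonal. It factors through $\kappa^J$, so $|J|\ge|S|$.

By Hall's theorem, some matching of close bars covers all long bars of $\cM$. By symmetry, another covers all long bars of $\cN$. The Mendelsohn--Dulmage theorem \cite{MD} states that if a set of vertices on each side of a finite bipartite graph is covered by some matching, then one matching covers both sets. Such a matching yields a $\delta$-interleaving.
\end{proof}

\section{Weighted sets}\label{sec:weighted}

In this section $Z$ is a finite metric space. In Section~\ref{sec:complexes} we describe the complexes that arise from products with nearly equilateral spaces. In Section~\ref{sec:coker} we prescribe one of their homology groups.

\subsection{The complex of a weighted set}\label{sec:complexes}

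\begin{dfn}
A {\bf weighted set} is a finite set $Y$ with a weight $w(y,y')\in\mathbb R\cup\{\pm\infty\}$ on each unordered pair of distinct elements. For $s\ge0$, let $K_s(Y;Z)$ be the clique complex on $Z\times Y$ in which distinct vertices $(z,y)$ and $(z',y')$ are adjacent when
$$y=y'\quad\text{or}\quad d(z,z')\le w(y,y')+s.$$
\end{dfn}

\begin{lem}\label{lem:realize}
Let $Y$ be a weighted set and let $R>0$. Choose $M>R$ bounding the absolute values of the finite weights, and let $\bar w$ be obtained from $w$ by replacing $\pm\infty$ with $\pm M$. For every $L\ge3M$, the formula $d_Y=L-\bar w$ on distinct points defines a metric, and
$$V(Z\times Y,L+s)=K_s(Y;Z)\quad\text{whenever }\diam Z\le R\text{ and }0\le s\le R.$$
\end{lem}

\begin{proof}
The nonzero distances lie in $[L-M,L+M]$, and $L+M\le2(L-M)$. So $d_Y$ is a metric. Two points over the same $y$ are at distance at most $R\le L+s$. Points over $y\ne y'$ are at distance at most $L+s$ exactly when $d(z,z')\le\bar w(y,y')+s$. This always holds if $\bar w(y,y')=M$, and never holds if $\bar w(y,y')=-M$.
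\end{proof}

\begin{dfn}
Let $A$ be a weighted set. A map $\varphi:A\to Z$ is {\bf $s$-admissible} if $d(\varphi(y),\varphi(y'))\le w(y,y')+s$ for all $y\ne y'$. Let $\Pi_s(A;Z)$ be the set of $s$-admissible maps, modulo the equivalence relation generated by identifying two such maps that differ at a single element. Let $\kappa\Pi_s(A;Z)$ be the vector space with this basis.
\end{dfn}

\subsection{Realizing cokernels}\label{sec:coker}

Let $A$, $B$ and $U$ be nonempty finite sets. Suppose that for each $u\in U$ we are given real weights on $A\sqcup B$, and that their restriction to $A$ does not depend on $u$. We write $A\cup B_u$ for the resulting weighted set, where $B_u$ is a copy of $B$.

\begin{thm}\label{thm:coker}
Put $q=|A|+|B|-2$. There is a weighted set $Y$, whose finite weights are the given ones, such that for all $Z$ and all $s\ge0$,
$$\tilde H_q(K_s(Y;Z))\cong\operatorname{coker}\Big(\bigoplus_{u\in U}\kappa\Pi_s(A\cup B_u;Z)\longrightarrow\kappa\Pi_s(A;Z)\Big).$$
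The arrow is restriction to $A$, and the isomorphisms commute with increasing $s$.
\end{thm}

\begin{proof}
\emph{Step 1: the weighted set.} Let $m=|B|$. Let $A^*=\{\alpha^*:\alpha\in A\}$ be a copy of $A$, and let $\cB$ be the set of nonempty proper subsets of $B$. Put
$$P=A\sqcup\bigsqcup_{u\in U}B_u,\qquad Q=A^*\sqcup\cB,\qquad Y=P\sqcup Q.$$
Each $A\cup B_u$ keeps its weights. The following pairs get weight $-\infty$:
\begin{itemize}
\item an element of $B_u$ and an element of $B_{u'}$, where $u\ne u'$;
\item $\alpha$ and $\alpha^*$, for $\alpha\in A$;
\item two elements of $\cB$, neither of which contains the other;
\item $\beta\in\cB$ and the copy in $B_u$ of an element of $\beta$, for any $u$.
\end{itemize}
All remaining pairs get weight $+\infty$.

Fix $z_0\in Z$. For $y\in Q$, the vertices $(z,y)$ and $(z_0,y)$ have the same closed neighborhood. So sending $(z,y)$ to $(z_0,y)$ for all $y\in Q$, and fixing the other vertices, is a simplicial map contiguous to the identity. We may therefore replace $K_s(Y;Z)$, compatibly with $s$, by its full subcomplex $K$ on $(Z\times P)\cup(\{z_0\}\times Q)$. We identify $\{z_0\}\times Q$ with $Q$.

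\emph{Step 2: the filtration.} For a simplicial complex $E$, let $C(E)$ be its augmented chain complex, graded by the \emph{size} of a simplex, that is, its number of vertices. Homology in size $j$ is $\tilde H_{j-1}(E)$.

The \emph{type} of a simplex of $K$ is the set $\rho$ of those $y\in P$ for which it meets $Z\times\{y\}$. Every type is contained in some $A\cup B_u$. Filter $C(K)$ by $|\rho|$. The associated graded complex is
$$\bigoplus_\rho C_\rho\otimes C(Q_\rho).$$
Here $C_\rho$ is spanned by the simplices in $Z\times P$ of type exactly $\rho$, and its differential omits faces of smaller type. The complex $Q_\rho$ is the full subcomplex on the elements of $Q$ that have weight $+\infty$ with every element of $\rho$.

The complex $C_\rho$ vanishes in sizes below $|\rho|$. In size $|\rho|$ its basis consists of the graphs of the $s$-admissible maps $\rho\to Z$, which we orient by a fixed ordering of $P$. A basis element of size $|\rho|+1$ is the union of two such graphs that differ at one element of $\rho$, and its boundary is their difference up to sign. Every such union is a simplex. Hence the homology of $C_\rho$ in size $|\rho|$ is $\kappa\Pi_s(\rho;Z)$.

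Let $\rho_B\subset B$ correspond to $\rho\setminus A$. Then $Q_\rho$ is the join of the simplex on $\{\alpha^*:\alpha\in A\setminus\rho\}$ with the order complex of $\{\beta\in\cB:\beta\cap\rho_B=\emptyset\}$. It is a cone if $A\not\subset\rho$. It is also a cone, with apex $B\setminus\rho_B$, if $\rho_B\neq\emptyset,B$. In these cases $C_\rho\otimes C(Q_\rho)$ is acyclic. Two cases remain.
\begin{itemize}
\item If $\rho=A$, then $Q_\rho$ is the barycentric subdivision of the boundary of the simplex on $B$. It is a sphere $S^{m-2}$, empty when $m=1$, and its homology is $\kappa$ in size $m-1$.
\item If $\rho=A\cup B_u$, then $Q_\rho$ is empty, and $C(Q_\rho)$ is $\kappa$ in size $0$.
\end{itemize}

Let $C'\subset C(K)$ be the subcomplex spanned by the simplices whose type is contained in $A$. By the preceding analysis, the quotient maps
$$C'\to C_A\otimes C(Q_A),\qquad C(K)/C'\to\bigoplus_uC_{A\cup B_u}$$
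have acyclic kernels. So the homology of $C'$ in size $|A|+m-1=q+1$ is $\kappa\Pi_s(A;Z)$. The homology of $C(K)/C'$ vanishes in size $q+1$, and in size $q+2$ it is $\bigoplus_u\kappa\Pi_s(A\cup B_u;Z)$. The long exact sequence of the pair gives an exact sequence
\begin{equation}\label{eq:les}
\bigoplus_u\kappa\Pi_s(A\cup B_u;Z)\xrightarrow{\ \partial\ }\kappa\Pi_s(A;Z)\longrightarrow\tilde H_q(K)\longrightarrow0,
\end{equation}
which is natural in $s$.

\emph{Step 3: the connecting map.} It remains to show that $\partial[\varphi]$ is a nonzero multiple of $[\varphi|_A]$ for each $s$-admissible $\varphi:A\cup B_u\to Z$. Let $K_\varphi\subset K$ be the full subcomplex on the graph of $\varphi$ together with $Q$. Step 2 applies to $K_\varphi$, with $C_\rho$ replaced by the line spanned by the graph of $\varphi|_\rho$ for $\rho\subset A\cup B_u$. It gives an exact sequence
$$\kappa\to\kappa\to\tilde H_q(K_\varphi)\to0.$$
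This sequence maps to \eqref{eq:les}, and the two generators go to $[\varphi]$ and $[\varphi|_A]$. So it suffices to show that $K_\varphi$ is acyclic.

Now $K_\varphi$ is the join of its full subcomplex over $A\cup A^*$ with its full subcomplex $E$ over $B_u\cup\cB$. Filter $C(E)$ by the number of vertices in $\cB$. For a chain $\beta_1\subset\dots\subset\beta_r$ in $\cB$, the corresponding graded piece is a shift of the augmented chain complex of the simplex on $B\setminus\beta_r$. For the empty chain it is that of the simplex on $B$. All these simplices are nonempty. Hence $E$ is acyclic, and so is $K_\varphi$.
\end{proof}

\section{Metric spaces}\label{sec:metric}

Section~\ref{sec:dom} records the basic properties of $\dd$. We prove \eqref{eq:main} in Section~\ref{sec:iso} and \eqref{eq:omega} in Section~\ref{sec:omega}. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:cores}, and Theorem~\ref{thm:dim} in Section~\ref{sec:cfi}.

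\subsection{The domination distance}\label{sec:dom}

Recall that $2d_{GH}(X,X')$ is the infimum of the distortions of correspondences between $X$ and $X'$.

\begin{lem}\label{lem:basic}
Let $X,X'$ be compact metric spaces and let $Y$ be any metric space.
\begin{enumerate}
\item If $X$ is $\delta$-dominated by $X'$, then $PH_n(X\times Y)$ is a $\delta$-retract of $PH_n(X'\times Y)$. The same holds in reduced homology.
\item Both $\dd(X,X')$ and $d_I(PH_n(X\times Y),PH_n(X'\times Y))$ are at most $2d_{GH}(X,X')$.
\item $\dd$ is a pseudometric.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An $s$-map $f$ induces simplicial maps $f\times\id:V(X\times Y,t)\to V(X'\times Y,t+s)$. Two $s$-contiguous $s$-maps induce contiguous simplicial maps. So $s$-homotopic maps induce the same homomorphism, and the identity, viewed as a $2\delta$-map, induces $T^{2\delta}$.

(2) Given a correspondence of distortion at most $\delta$, choose $f:X\to X'$ and $g:X'\to X$ whose graphs lie in it. They are $\delta$-maps, and
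$$d(gf(x),x')\le d(f(x),f(x'))+\delta\le d(x,x')+2\delta.$$
So $gf$ is $2\delta$-contiguous to the identity, and likewise $fg$. This gives both dominations and, as in (1), a $\delta$-interleaving.

(3) Only the triangle inequality needs proof. Let $(f,g)$ be a $\delta$-domination of $X$ by $X'$, and let $(f',g')$ be a $\delta'$-domination of $X'$ by $X''$. Composing with $f$ and $g$ turns a $2\delta'$-homotopy from $g'f'$ to $\id$ into a $(2\delta+2\delta')$-homotopy from $gg'f'f$ to $gf$. Hence $(f'f,gg')$ is a $(\delta+\delta')$-domination.
\end{proof}

The next statement is the analogue for $\dd$ of a result in \cite{MO}.

\begin{prp}\label{prp:local}
Let $X,X'$ be finite metric spaces in which all nonzero distances are at least $\varepsilon>0$. Then
$$\min\{2d_{GH}(X,X'),\varepsilon/2\}\le\dd(X,X')\le2d_{GH}(X,X').$$
\end{prp}

\begin{proof}
Suppose each space is $\delta$-dominated by the other, with $2\delta<\varepsilon$. Two $2\delta$-contiguous self-maps of $X$ are pointwise within $2\delta$, and hence equal. So $gf=\id_X$ and $f$ is injective. By symmetry $|X|=|X'|$, so $f$ is a bijection with inverse $g$. Both are $\delta$-maps, and therefore $2d_{GH}(X,X')\le\delta$. The upper bound is Lemma~\ref{lem:basic}(2).
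\end{proof}

\subsection{The isometry theorem}\label{sec:iso}

We deduce \eqref{eq:main} from a more precise statement about finite spaces.

\begin{thm}\label{thm:finite}
Let $X,X'$ be finite metric spaces, let $\delta\ge0$, and put $q=2|X|+|X'|-2$. The following are equivalent.
\begin{enumerate}
\item $X$ is $\delta$-dominated by $X'$.
\item $PH_n(X\times Y)$ is a $\delta$-retract of $PH_n(X'\times Y)$ for all finite $Y$ and all $n$.
\item For all finite $Y$ and all $t\in\Rp$, if $PH_q^{(t+\delta)}(X'\times Y)=0$ then $T^{2\delta}$ kills $PH_q^{(t)}(X\times Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:basic} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. Suppose that (1) fails. Let $U$ be the set of all $\delta$-maps $u:X\to X'$; it contains the constant maps. Put $A=X\times\{0,1\}$ and $B=X'$. On distinct elements of $A\cup B_u$ use the weights
\begin{equation}\label{eq:weights}
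\begin{aligned}
w((x,i),(x',j))&=d(x,x'),\\
w(b,b')&=d(b,b')-\delta,\\
w((x,i),b)&=d(u(x),b)-\delta.
\end{aligned}
\end{equation}
Let $Y$ be the weighted set given by Theorem~\ref{thm:coker}. Make it a metric space by Lemma~\ref{lem:realize}, with $R$ larger than $2\delta$ and both diameters. Note that $q\geq1$. For $Z=X,X'$ and $0\le s\le2\delta$, the space $PH_q^{(L+s)}(Z\times Y)$ is then the quotient of $\kappa\Pi_s(A;Z)$ by the span of the \emph{extendable} classes. These are the classes containing a map that has an $s$-admissible extension to some $A\cup B_u$.

By Lemma~\ref{lem:vanish} below, $PH_q^{(L+\delta)}(X'\times Y)=0$. The projection $\pi:A\to X$ is $0$-admissible, so it defines an element of $PH_q^{(L)}(X\times Y)$. By Lemma~\ref{lem:survive} below, $T^{2\delta}$ does not kill this element. Hence (3) fails with $t=L$.
\end{proof}

The next two lemmas use the notation of this proof. For $\varphi:A\to Z$ we write $\varphi_i=\varphi(\cdot,i)$. If $\varphi$ is $s$-admissible, then
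\begin{equation}\label{eq:twin}
d(\varphi_i(x),\varphi_j(x'))\le d(x,x')+s\quad\text{for all }x,x',i,j.
\end{equation}
In other words, $\varphi_0$ and $\varphi_1$ are $s$-contiguous $s$-maps.

\begin{lem}\label{lem:vanish}
Every class in $\Pi_\delta(A;X')$ is extendable.
\end{lem}

\begin{proof}
Let $\varphi$ be $\delta$-admissible and put $u=\varphi_0\in U$. Replace the value $\varphi(x,1)$ by $u(x)$, one $x$ at a time. By \eqref{eq:twin}, each intermediate map is $\delta$-admissible. The final map is $(x,i)\mapsto u(x)$. Extend it by the identity $B_u\to X'$. By \eqref{eq:weights}, every condition involving $B_u$ holds with equality at $s=\delta$.
\end{proof}

\begin{lem}\label{lem:survive}
If the class of $\pi$ in $\Pi_{2\delta}(A;X)$ is extendable, then $X$ is $\delta$-dominated by $X'$.
\end{lem}

\begin{proof}
Changing one value of a map $\psi:A\to X$ leaves either $\psi_0$ or $\psi_1$ unchanged. So, by \eqref{eq:twin}, the $2\delta$-homotopy class of $\psi_0$ depends only on the class of $\psi$ in $\Pi_{2\delta}(A;X)$. Let $\varphi$ be equivalent to $\pi$, and let $g:B_u=X'\to X$ give a $2\delta$-admissible extension of $\varphi$. Then $\varphi_0$ is $2\delta$-homotopic to $\pi_0=\id_X$. The second line of \eqref{eq:weights} says that $g$ is a $\delta$-map. The third line, with $b=u(x')$, gives
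$$d(\varphi_0(x),gu(x'))\le d(u(x),u(x'))+\delta\le d(x,x')+2\delta.$$
Thus the $2\delta$-map $gu$ is $2\delta$-contiguous to $\varphi_0$, and $(u,g)$ is a $\delta$-domination.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Write $\Delta(X,X')$ for the left side, and suppose first that $X,X'$ are finite. If $\delta>\dd(X,X')$, the reduced persistent homologies of $X\times Y$ and $X'\times Y$ are $\delta$-retracts of each other by Lemma~\ref{lem:basic}. They are $\delta$-interleaved by Proposition~\ref{prp:retract}, and hence so are the unreduced ones. Thus $\Delta\le\dd$.

If $\delta<\dd(X,X')$, one of the spaces is not $\delta$-dominated by the other. Theorem~\ref{thm:finite} then gives $Y$ and $q$ for which the two modules are not $\delta$-interleaved. Thus $\Delta\ge\dd$.

By Lemma~\ref{lem:basic}, $\Delta$ and $\dd$ are pseudometrics on compact spaces that are bounded by $2d_{GH}$. Both are therefore continuous for $d_{GH}$. They agree on the dense class of finite spaces, so they agree everywhere.
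\end{proof}

\subsection{A universal second factor}\label{sec:omega}

Let $(Y_j,w_j)$, $j\ge1$, be a list of the nonempty weighted sets with rational weights, in which each isomorphism type occurs infinitely often. Choose $M_j\ge j$ with $|w_j|\le M_j$. Put $R_0=0$ and
$$L_j=R_{j-1}+3M_j,\qquad R_j=L_j+3M_j,\qquad t_j=R_j+j.$$
Let $\Omega=\bigsqcup_jY_j$. Give $Y_j$ the metric $L_j-w_j$, and put points of $Y_i$ and $Y_j$ at distance $R_j$ when $i<j$. This is a metric, because a triangle not contained in one $Y_j$ has its two longest sides equal. The finite subspace $\Omega_j=Y_1\cup\dots\cup Y_j$ has diameter at most $R_j$. A point outside $\Omega_j$ is at distance at least $R_j+2(j+1)>t_j$ from every other point.

\begin{proof}[Proof of \eqref{eq:omega}]
Fix $n\ge1$ and a positive integer $J$, and let $Z$ be compact with $\diam Z\le J$. For $j\ge J$ and $t\le t_j$ we have
\begin{equation}\label{eq:split}
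V(Z\times\Omega,t)=V(Z\times\Omega_j,t)\ \sqcup\bigsqcup_{y\notin\Omega_j}V(Z,t).
\end{equation}
The complex $V(Z\times\Omega_j,t)$ is contractible for $t\ge t_j$, and $V(Z,t)$ is contractible for $t\ge J$. So $PH_n(Z\times\Omega)$ vanishes in each degree $t_j$ with $j\geq J$, and it splits at these degrees:
$$PH_n(Z\times\Omega)\cong PH_n(Z\times\Omega_J)\oplus\bigoplus_{y\notin\Omega_J}PH_n(Z)\oplus\bigoplus_{j>J}PH_n(Z\times\Omega_j)^{\ge t_{j-1}}.$$
The superscript denotes the submodule of degrees at least $t_{j-1}$. A $\delta$-interleaving restricts to such submodules. Take $J$ at least the diameters of $X$ and $X'$, and let $\delta>\dd(X,X')$. By \eqref{eq:main}, corresponding summands for $Z=X$ and $Z=X'$ are $\delta$-interleaved. So the left side of \eqref{eq:omega} is at most $\dd(X,X')$.

For the reverse inequality, Lemma~\ref{lem:basic} and density let us assume that $X,X'$ are finite with rational distances. Let $0\le\delta<\dd(X,X')$ be rational; say $X$ is not $\delta$-dominated by $X'$. In the proof of Theorem~\ref{thm:finite}, choose $M$ rational. Then $(Y,\bar w)$ occurs as $(Y_j,w_j)$ for some $j>R+1$ with $L_j\ge3M$, and we may take $L=L_j$.

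Let $Z=X,X'$ and $0\le s\le2\delta$. Since $t_{j-1}\le L_j+s<R_j$, equation \eqref{eq:split} shows that $V(Z\times\Omega,L_j+s)$ is the disjoint union of $V(Z\times Y_j,L_j+s)$ and contractible complexes. As $q\ge1$, we conclude that $PH_q^{(L_j+\delta)}(X'\times\Omega)=0$, while $T^{2\delta}$ does not kill $PH_q^{(L_j)}(X\times\Omega)$. The two modules are therefore not $\delta$-interleaved.
\end{proof}

\subsection{Cores and rigidity}\label{sec:cores}

We use the standard facts collected in Section~\ref{sec:appendix}. Note that $s$-contiguous maps are at uniform distance at most $s$. Conversely, $1$-Lipschitz maps at uniform distance at most $s$ are $s$-contiguous.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:core} below, each compact space has a core at domination distance $0$ from it. By Lemma~\ref{lem:minimal} below, minimal spaces at domination distance $0$ are isometric. So cores are unique up to isometry, and (3) is equivalent to $\dd(X,X')=0$. By Theorem~\ref{thm:main}, so are (1) and (2).

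If $X$ is finite, then $\Lip_0(X)=\{\id\}$. If $X$ is a closed manifold, then sufficiently close self-maps are homotopic, so every $h\in\Lip_0(X)$ is homotopic to the identity. Such a map fixes the mod $2$ fundamental class and is therefore surjective. By (A1), it preserves distances. In both cases $X$ is minimal.
\end{proof}

\begin{lem}\label{lem:core}
Every compact metric space $X$ has a core, and every core $C$ satisfies $\dd(X,C)=0$.
\end{lem}

\begin{proof}
The set $\Lip_0(X)$ is compact and closed under composition. Choose a dense sequence $(x_i)$ in $X$, and let $h$ minimize the continuous function
$$h\mapsto\sum_{i,j}2^{-i-j}d(h(x_i),h(x_j))$$
on $\Lip_0(X)$. Put $C=h(X)$. For $k\in\Lip_0(X)$, replacing $h$ by $kh$ increases no term of the sum. By minimality it changes none, so $k$ preserves distances on $C$.

In particular $h|_C$ is a distance-preserving self-map of $C$, and hence an isometry by (A1). The isometry group of $C$ is compact, so some sequence of positive powers of $h|_C$ converges to $\id_C$. A subsequence of the same powers of $h$ converges to a retraction $e\in\Lip_0(X)$ onto $C$.

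If $k\in\Lip_0(C)$, then $ke\in\Lip_0(X)$, because $k\mapsto ke$ is continuous and sends $\id_C$ to $e$. So $k=ke|_C$ preserves distances, and $C$ is a core.

Finally, let $e\in\Lip_0(X)$ be a retraction onto any core $C$. By (A2), $e$ is $s$-homotopic to $\id_X$ for every $s>0$. So $e$ and the inclusion of $C$ give $\delta$-dominations in both directions for every $\delta>0$.
\end{proof}

\begin{lem}\label{lem:minimal}
If $X$ and $X'$ are minimal and $\dd(X,X')=0$, then they are isometric.
\end{lem}

\begin{proof}
Choose $\delta_j$-dominations $(f_j,g_j)$ of $X$ by $X'$ with $\delta_j\to0$. By (A3), we may assume that $f_j\to f$ and $g_j\to g$ uniformly, where $f$ and $g$ are $1$-Lipschitz. Then $g_jf_j\to gf$ uniformly.

Let $\eta>0$. For large $j$, (A3) lets us replace each term of a $2\delta_j$-homotopy from $\id_X$ to $g_jf_j$ by a $1$-Lipschitz map within $\eta$ of it. This gives a chain in $\Lip(X)$ from $\id_X$ to $gf$ with steps at most $3\eta$. By (A2), $gf\in\Lip_0(X)$. So $gf$ preserves distances, and therefore so does $f$.

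By symmetry there is a distance-preserving map $f':X'\to X$. By (A1), $ff'$ is surjective. Hence $f$ is an isometry.
\end{proof}

\begin{prp}\label{prp:lp}
Let $1\le p<\infty$, and let $\times_p$ denote the product with metric $(d_X^p+d_Y^p)^{1/p}$. Let $X,X'$ be compact. Suppose that $X\times_pY$ and $X'\times_pY$ have the same persistence diagrams whenever $Y$ is the vertex set of a Euclidean simplex. Then $X$ and $X'$ have isometric cores.
\end{prp}

\begin{proof}
The proofs of Lemma~\ref{lem:basic} and Theorem~\ref{thm:finite} do not use the triangle inequality in $X$ or $X'$. They therefore apply to $(X,d^p)$ and $(X',d^p)$, with $d_{GH}$ defined through distortion. Finite subsets approximate these two spaces, since $d^p$ is uniformly continuous.

Suppose that their domination distance is positive. Apply Theorem~\ref{thm:finite} to sufficiently fine finite subsets, and then use Lemma~\ref{lem:basic}(2). We obtain a space $(Y,L-\bar w)$, with $L$ as large as we like, whose sum-metric products with $(X,d^p)$ and $(X',d^p)$ are at positive interleaving distance in some dimension. For large $L$, the space $(Y,(L-\bar w)^{1/p})$ is so nearly equilateral that it is the vertex set of a Euclidean simplex. Its $\ell^p$ products with $X$ and $X'$ have the same filtrations as those sum-metric products, up to the reparametrization $t\mapsto t^p$. This contradicts the hypothesis.

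So the domination distance for $d^p$ is zero. Since $s$-contiguity for $d^p$ implies $s^{1/p}$-contiguity for $d$, we get $\dd(X,X')=0$. The cores are then isometric by Lemmas~\ref{lem:core} and~\ref{lem:minimal}.
\end{proof}

\subsection{Example: spaces that agree in bounded dimensions}\label{sec:cfi}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
A $0$-domination of $X$ by $X'$ embeds $X$ isometrically in $X'$. So if $X,X'$ are finite and not isometric, one of them is not $0$-dominated by the other. Theorem~\ref{thm:finite} with $\delta=0$ then distinguishes them in a dimension $q\le3N-2$. Proposition~\ref{prp:cfi} below gives the lower bound, with $c=1/C$.
\end{proof}

\begin{prp}\label{prp:cfi}
There is an absolute constant $C$ with the following property. For every field $\kappa$ and every $n\ge0$, there are non-isometric metric spaces $X,X'$ with at most $C(n+1)$ points such that $PH_j(X\times Y)\cong PH_j(X'\times Y)$ for all $j\le n$ and all finite $Y$.
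\end{prp}

The spaces are versions of the graphs of Cai, F\"urer and Immerman \cite{CFI}. Dawar, Gr\"adel and Pakusa \cite{DGP} showed that such structures modulo a prime resist linear algebra in other characteristics. Lemma~\ref{lem:theta} follows an idea of Grigoriev \cite{Gr}.

Choose a prime $p\in\{2,3\}$ different from the characteristic of $\kappa$. Barcodes are unchanged by field extension, so we may assume that $\kappa$ contains a primitive $p$-th root of unity $\zeta$. Put $\omega=3(n+2)$.

By \cite{Bo}, there is $h>0$ such that for every large even $\nu$, some simple cubic graph on $\nu$ vertices has at least $h|S|$ edges leaving each vertex set $S$ with $|S|\le\nu/2$. Fix such a graph $G$ with $\nu>12\omega/h$ and $\nu=O(n+1)$. It is connected. Orient its edges and fix a vertex $v_*$.

Let $\Gamma$ be the group of functions from the edges to $\mathbb Z/p$, with the standard pairing $\langle\cdot,\cdot\rangle$. Let $\Gamma_\omega$ be the set of those with at most $\omega$ nonzero values. For a $\mathbb Z/p$-valued function $f$ on the vertices, let $\nabla f\in\Gamma$ be its coboundary. Let $\nabla_v$ be the coboundary of the indicator function of $v$. Put $c_{v_*}=1$, and $c_v=0$ for $v\ne v_*$.

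\begin{proof}[Proof of Proposition~\ref{prp:cfi}]
Let $\tilde X$ be the set of pairs $(v,\xi)$, where $\xi$ assigns an element of $\mathbb Z/p$ to each of the three edges at $v$. Distinct points $(v,\xi)$ and $(v',\xi')$ are at distance $2$ if $\xi$ and $\xi'$ disagree on an edge where both are defined, and at distance $1$ otherwise. The group $\Gamma$ acts isometrically by translating $\xi$.

The \emph{charge} of $(v,\xi)$ is $\langle\nabla_v,\xi\rangle$. Let $X$ consist of the points of charge $0$, and let $X'$ consist of the points $(v,\xi)$ of charge $c_v$. Each has $p^2\nu$ points.

The $\nu$ points $(v,0)$ of $X$ are at mutual distance $1$. A set of $\nu$ such points in $X'$ would have one point over each vertex, and these would glue to some $\xi\in\Gamma$ with $\sum_v\langle\nabla_v,\xi\rangle=1$. This is impossible, because $\sum_v\nabla_v=0$. So $X$ and $X'$ are not isometric.

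For $1\le r\le n+2$, let $W_r$ be the vector space with basis $\tilde X^r$. It is the direct sum of the subspaces $W_r(\chi)$ on which each $\gamma\in\Gamma$ acts by $\zeta^{\langle\chi,\gamma\rangle}$. Only $\chi\in\Gamma_\omega$ occur, since the orbit of a tuple involves at most $3r$ edges. Let $\theta$ be as in Lemma~\ref{lem:theta} below, and let $\Phi$ act on $W_r(\chi)$ as multiplication by $\zeta^{\theta(\chi)}$.

The map $\Phi$ is invertible and commutes with every $\Gamma$-equivariant linear map between the $W_r$. In particular it commutes with deleting an entry of a tuple. It also preserves the span of the tuples with a given distance matrix, and the span of the tuples lying over given vertices $(v_1,\dots,v_r)$.

On the latter span, let $D_i$ multiply a tuple by $\zeta$ raised to the charge of its $i$-th entry. Then $D_i\gamma=\zeta^{\langle\nabla_{v_i},\gamma\rangle}\gamma D_i$. So $D_i$ carries the $\chi$-part isomorphically onto the $(\chi-\nabla_{v_i})$-part, and Lemma~\ref{lem:theta} gives
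$$D_i\Phi=\zeta^{c_{v_i}}\Phi D_i.$$
The tuples from $X$ span the subspace where every $D_i$ acts by $1$. The tuples from $X'$ span the subspace where every $D_i$ acts by $\zeta^{c_{v_i}}$. Hence $\Phi$ restricts to isomorphisms $\kappa[X^r]\to\kappa[(X')^r]$ that respect distance matrices and commute with deleting entries.

The homology of $V(X\times Y,t)$ is computed by the ordered chain complex. Its term of dimension $r-1$ is spanned by the pairs in $X^r\times Y^r$ whose two distance matrices have sum at most $t$ in every entry. So $\Phi\otimes\id$ is an isomorphism between the ordered chain complexes of $X\times Y$ and $X'\times Y$ in dimensions at most $n+1$, compatible with $t$. The proposition follows.
\end{proof}

\begin{lem}\label{lem:theta}
There is a function $\theta:\Gamma_\omega\to\mathbb Z/p$ such that $\theta(\chi+\nabla_v)=\theta(\chi)+c_v$ whenever $\chi$ and $\chi+\nabla_v$ both lie in $\Gamma_\omega$.
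\end{lem}

\begin{proof}
Call a coboundary $\psi=\nabla f$ \emph{small} if it has at most $2\omega$ nonzero values. In that case each level set of $f$ has either more than $\nu/2$ vertices or at most $2\omega/h<\nu/6$ vertices. There are at most three level sets. So one of them has more than $\nu/2$ vertices, and the others together have fewer than $\nu/3$. Subtracting a constant, we get $\psi=\nabla f_\psi$, where $f_\psi$ is supported on fewer than $\nu/3$ vertices. As $G$ is connected, $f_\psi$ is unique. In particular $f_{\nabla_v}$ is the indicator function of $v$.

If $\psi$, $\psi'$ and $\psi+\psi'$ are small, then $f_\psi+f_{\psi'}-f_{\psi+\psi'}$ is constant and vanishes somewhere, so it is zero. Choose a representative $\chi_0\in\Gamma_\omega$ in each class of $\Gamma_\omega$ modulo coboundaries. For $\chi$ in the class of $\chi_0$, put $\theta(\chi)=f_{\chi-\chi_0}(v_*)$. Additivity, applied to $\psi=\chi-\chi_0$ and $\psi'=\nabla_v$, gives the claim.
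\end{proof}

\section{Appendix: maps of compact metric spaces}\label{sec:appendix}

We list the facts used in Section~\ref{sec:cores}. All spaces here are compact metric spaces.

\smallskip
\noindent(A1) A distance-preserving self-map is surjective, and a surjective $1$-Lipschitz self-map preserves distances \cite[Section~1.6]{BBI}.

\smallskip
\noindent(A2) Two points lie in the same connected component if and only if, for every $\eta>0$, they are joined by a finite chain with steps at most $\eta$. We apply this to $\Lip(X)$, which is compact by the Arzel\`a--Ascoli theorem.

\smallskip
\noindent(A3) If $f_j:X\to X'$ is an $s_j$-map and $s_j\to0$, then a subsequence converges uniformly to a $1$-Lipschitz map. Consequently, for each $\eta>0$ there is $s>0$ such that every $s$-map is within $\eta$ of a $1$-Lipschitz map.

To prove (A3), pass to a subsequence that converges on a countable dense subset of $X$. The limit is $1$-Lipschitz there, and it extends to a $1$-Lipschitz map $f$ on $X$. If $S$ is a finite $\varepsilon$-net in the dense subset, then
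$$\sup_{x\in X}d(f_j(x),f(x))\le\max_{x\in S}d(f_j(x),f(x))+2\varepsilon+s_j.$$
So the convergence is uniform.

\begin{thebibliography}{99}

\bibitem{Au} M.~Auslander, \emph{Representation theory of finite dimensional algebras}, Contemp. Math. \textbf{13} (1982), 27--39.

\bibitem{BK} E.~Babson and D.~N.~Kozlov, \emph{Proof of the Lov\'asz conjecture}, Ann. of Math. \textbf{165} (2007), 965--1007.

\bibitem{Bj} H.~B.~Bjerkevik, \emph{On the stability of interval decomposable persistence modules}, Discrete Comput. Geom. \textbf{66} (2021), 92--121.

\bibitem{Bo} B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. \textbf{9} (1988), 241--244.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

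\bibitem{CF} G.~Carlsson and B.~Filippenko, \emph{Persistent homology of the sum metric}, J. Pure Appl. Algebra \textbf{224} (2020), 106244.

\bibitem{CSGO} F.~Chazal, V.~de~Silva, M.~Glisse and S.~Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016.

\bibitem{CSO} F.~Chazal, V.~de~Silva and S.~Oudot, \emph{Persistence stability for geometric complexes}, Geom. Dedicata \textbf{173} (2014), 193--214.

\bibitem{DGP} A.~Dawar, E.~Gr\"adel and W.~Pakusa, \emph{Approximations of isomorphism and logics with linear-algebraic operators}, Proc. ICALP, 2019.

\bibitem{Do} A.~Dochtermann, \emph{Hom complexes and homotopy theory in the category of graphs}, European J. Combin. \textbf{30} (2009), 490--509.

\bibitem{GP} H.~Gakhar and J.~A.~Perea, \emph{K\"unneth formulae in persistent homology}, arXiv:1910.05656.

\bibitem{Gr} D.~Grigoriev, \emph{Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity}, Theoret. Comput. Sci. \textbf{259} (2001), 613--622.

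\bibitem{Lo} L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{MO} F.~M\'emoli and O.~B.~Okutan, \emph{Quantitative simplification of filtered simplicial complexes}, Discrete Comput. Geom. \textbf{65} (2021); arXiv:1801.02812.

\bibitem{MD} N.~S.~Mendelsohn and A.~L.~Dulmage, \emph{Some generalizations of the problem of distinct representatives}, Canad. J. Math. \textbf{10} (1958), 230--241.

\bibitem{Mil} N.~Mili\'cevi\'c, \emph{A continuum of K\"unneth theorems for persistence modules}, arXiv:2604.20004.

\bibitem{OS} S.~Oudot and E.~Solomon, \emph{Barcode embeddings for metric graphs}, Algebr. Geom. Topol. \textbf{21} (2021), 1209--1266.

\bibitem{SWB} E.~Solomon, A.~Wagner and P.~Bendich, \emph{From geometry to topology: inverse theorems for distributed persistence}, Proc. SoCG, 2022.

\end{thebibliography}

\end{document}
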